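\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\C{{\mathbb C}}\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}
\def\W{{\mathcal W}}\def\eps{\varepsilon}
\def\dom{\operatorname{dom}}\def\diag{\operatorname{diag}}
\begin{document}

\title{The ADE periodicity theorem for noncommutative birational transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be any associative ring with $1$. To two bipartite graphs and a
non-negative integer matrix $N$ intertwining their adjacency matrices we attach
a noncommutative birational transformation $J$ over $R$. A family of matrices is
assembled into square blocks in two ways, and the blocks of the two kinds are
inverted in turn. For the star with $n$ rays, $J$ is the inverse of an
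$n\times n$ matrix followed by the transposed Hadamard inverse.

We prove that if the graphs are ADE Dynkin diagrams with Coxeter number $h$,
then $J^h$ is the identity up to an explicit gauge transformation, and that for
$D_{2r}$, $E_7$ and $E_8$ so is $J^{h/2}$. Type $D_4$ contains the periodicity
conjectured by Kontsevich and proved by Iyudu and Shkarin. Type $A$ contains
Zamolodchikov periodicity for $A_m\times A_n$. For all other graphs and all
sufficiently large $N$, we show that $J$ is not periodic and compute its
dynamical degree.
\end{abstract}

\section{Introduction}

For an $n\times n$ matrix $M$ over a ring, put $J_1(M)=M^{-1}$,
$J_2(M)_{ij}=(M_{ji})^{-1}$ and $J=J_2\circ J_1$. The search for noncommutative
versions of the Coxeter relations between Cremona transformations led Kontsevich
to a conjecture about this map \cite[Section 3]{K}, which was settled in
\cite{IS}.

\medskip\noindent
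{\bf Theorem} (Iyudu and Shkarin). {\it Let $n=3$. Whenever $J^3(M)$ is defined,
it equals $D_1^{-1}MD_2$ for some invertible diagonal matrices $D_1,D_2$. All
the maps $J^k$ with $k\geq2$ have the same domain.}
\medskip

The proof in \cite{IS} is a direct computation. It leaves open why the identity
holds and what other identities of this kind exist. We show that it belongs to a
family classified by the simply laced Dynkin diagrams. A $3\times3$ matrix
corresponds to the diagram $D_4$, and the period $3$ is half of its Coxeter
number.

Throughout, $R$ is an associative ring with $1$. A {\it graph} is finite,
connected and bipartite, has at least one edge, and may have multiple edges. Its
vertices are coloured by a parity $|u|\in\Z/2$, with adjacent vertices of
opposite parity. An {\it arrow} $e$ is an edge with a direction. It goes from
$e_-$ to $e_+$, and $\bar e$ is the opposite arrow.

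Fix graphs $\Gamma,\Gamma'$ with adjacency matrices $\Delta,\Delta'$. Primed
letters refer to $\Gamma'$. An {\it intertwiner} is a non-zero matrix
$N=(N_{u,u'})$ of non-negative integers such that
$$
\Delta N=N\Delta',\qquad N_{u,u'}=0\ \text{ unless }|u|=|u'|.
$$
Fix one, and let $X_{u,u'}=R^{N_{u,u'}}$ be the right module of columns. A
{\it connection} of parity $t$ is a family $W$ of matrices over $R$,
$$
W_{e,e'}:X_{e_-,e'_-}\to X_{e_+,e'_+},\qquad |e_-|=|e'_-|=t,
$$
subject to no relations. We write $\W_t$ for the set of these. The entries
$W_{e,e'}$ can be assembled into {\it forward blocks} and into {\it backward
blocks}:
\begin{align*}
F_{u,v'}(W)=(W_{e,e'})&:\ \bigoplus_{e'_+=v'}X_{u,e'_-}\to\bigoplus_{e_-=u}X_{e_+,v'},\\
B_{v,u'}(W)=(W_{e,e'})&:\ \bigoplus_{e_+=v}X_{e_-,u'}\to\bigoplus_{e'_-=u'}X_{v,e'_+},
\end{align*}
where $|u|=|u'|=t$ and $|v|=|v'|=t+1$. Every entry lies in exactly one block of
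each kind. The equation $\Delta N=N\Delta'$ says that all blocks are square. If
the forward blocks of $W\in\W_t$ are invertible, define $\sigma W\in\W_{t+1}$ by
$$
B_{u,v'}(\sigma W)=F_{u,v'}(W)^{-1}.
$$
Thus $(\sigma W)_{\bar e,\bar e'}$ is the entry of $F_{e_-,e'_+}(W)^{-1}$ in row
$e'$ and column $e$. The inverse map $\sigma^{-1}$ is defined where the backward
blocks are invertible. We put
$$
J=\sigma^2 .
$$
A composition of maps is defined where each of its steps is defined.

A {\it gauge transformation} is a family $g$ of automorphisms $g_{u,u'}$ of the
modules $X_{u,u'}$. It acts by
$(gW)_{e,e'}=g_{e_+,e'_+}W_{e,e'}\,g_{e_-,e'_-}^{-1}$, and we write $gW\sim W$.
Gauge transformations preserve the domains of $\sigma^{\pm1}$ and commute with
$\sigma$.

The basic example is the {\it face model} of a graph $\Gamma$ without multiple
edges. Here $\Gamma'$ is $\Gamma$ with the opposite colouring, and $N=\Delta$.
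If $\Gamma$ is the star with $n$ rays and even centre, then $W\in\W_0$ is an
$n\times n$ matrix $M$. Its only forward block is $M$, and its backward blocks
are the $n^2$ entries. Hence $\sigma$ is $J_1$ on $\W_0$ and $J_2$ on $\W_1$, so
$J$ is the map of Kontsevich.

If $\Gamma$ is a Dynkin diagram, by which we mean one of type $A$, $D$ or $E$,
then $\Gamma'$ is a Dynkin diagram with the same Coxeter number $h$ (see
Section~\ref{prelim}). Let $\nu$ be the non-trivial symmetry of $A_r$,
$D_{2r+1}$ or $E_6$, and the identity of $D_{2r}$, $E_7$ or $E_8$. It acts on
connections by $(\nu W)_{e,e'}=W_{\nu e,\nu e'}$. Our main result is the
following.

\begin{theorem}\label{main}
Let $\Gamma,\Gamma'$ be Dynkin diagrams with Coxeter number $h$, let $N$ be any
intertwiner and let $R$ be any ring. Then
$$
\sigma^hW\sim\nu W\qquad\text{for every }W\in\dom(\sigma^h).
$$
In particular $J^hW\sim W$. If both diagrams are among $D_{2r}$, $E_7$, $E_8$,
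then $J^{h/2}W\sim W$.
\end{theorem}

For example, the face model of $E_8$ is a transformation of $21$ noncommuting
variables whose order modulo gauge is exactly $15$ (Section~\ref{face}). The
proof gives the gauge transformation explicitly. It also describes the domains.

\begin{proposition}\label{domain}
Under the same assumptions, if $\sigma^{h-2}W$ is defined, then $\sigma^kW$ is
defined for all $k\in\Z$.
\end{proposition}

For the face model of $D_4$ we have $h=6$, and these two statements are the
theorem quoted above.

A converse needs some condition on $N$, since $\Gamma'=\Gamma$ and $N=I$ give
$J=\mathrm{id}$. Call $N$ {\it full} if every $N_{u,u'}$ with $|u|=|u'|$ is at
least as large as every entry of $\Delta$ and $\Delta'$. In the absence of
multiple edges this just means $N_{u,u'}\ge1$. Every graph has full intertwiners
with itself, such as $c\Delta^{2k}$ for large $c$ and $k$. Over $\C$, the map
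$J$ is a birational map of the affine space $\W_0$, and $\deg J^k$ denotes the
degree of $J^k$ on the projective closure.

\begin{theorem}\label{converse}
Let $R=\C$, let $N$ be full, and suppose that $\Gamma$ is not a Dynkin diagram.
Write the largest eigenvalue of $\Delta$ as $\beta=\rho+\rho^{-1}$ with
$\rho\geq1$.
\begin{itemize}
\item[\rm(a)] The domains of the maps $J^k$ do not stabilise. There is no
$k\ge1$ for which $J^kW\sim W$ holds on a Zariski dense set.
\item[\rm(b)] If $\beta=2$, then $\deg J^k=O(k^3)$. If $\beta>2$, then
$\rho^{4k}\leq\deg J^k\leq c\rho^{4k}$ for a constant $c$.
\end{itemize}
\end{theorem}

For scalar $n\times n$ matrices, this growth rate was found by Bedford and
Truong \cite{BT}, using a lower bound from \cite{BV}. We do not discuss
integrals of motion in the case $\beta=2$.

The setting and the methods have several sources. Our connections are those of
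Ocneanu \cite{O} with the unitarity conditions removed. Face models on Dynkin
diagrams are due to Pasquier \cite{P}. Birational groups generated by the
inversion relations of lattice models were studied in \cite{BMV}. The proof of
Theorem~\ref{main} is modelled on the relation between the square of the
antipode, the quantum determinant and the Nakayama automorphism in the theory of
quantum groups \cite{M,CWZ}. The proof of Theorem~\ref{converse} counts
singularities along a line, following Halburd \cite{H}.

\section{Preliminary facts and the type $A$ case}\label{prelim}

Let $\phi,\phi'$ be positive eigenvectors of $\Delta,\Delta'$. Since
$\phi^T\Delta N\phi'=\phi^TN\Delta'\phi'$ and $\phi^TN\phi'>0$, the two graphs
have the same largest eigenvalue $\beta$. It is classical that $\beta<2$ exactly
for the Dynkin diagrams, where $\beta=2\cos(\pi/h)$, and that $\beta=2$ exactly
for the extended ones \cite[Section 1.4]{GHJ}. Our graphs have an edge, so
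$h\geq3$. We use the Chebyshev polynomials given by $U_{-1}=0$, $U_0=1$ and
$U_{\ell+1}(x)=xU_\ell(x)-U_{\ell-1}(x)$.

Paths are composed from right to left, and the product of paths that cannot be
composed is zero. The {\it preprojective ring} $\Pi$ of $\Gamma$ is the ring
spanned over $\Z$ by all paths, modulo the relations
$$
r_u=\sum_{e_-=u}\bar ee=0\qquad\text{for all vertices }u.
$$
Let $\Pi_\ell(u,v)$ be the span of the paths of length $\ell$ from $u$ to $v$.
We need one known result about $\Pi$; see \cite[Section 4]{BBK}, and also
\cite{MOV} for this formulation in characteristic zero. {\it If $\Gamma$ is a
Dynkin diagram and $k$ is any field, then $\Pi\otimes k$ is finite dimensional,
and the matrices $H_\ell=(\dim_k\Pi_\ell(u,v)\otimes k)$ satisfy}
\begin{equation}\label{hilb}
(1-\Delta x+x^2)\sum_\ell H_\ell x^\ell=1+Px^h,
\end{equation}
{\it where $P$ is the permutation matrix of $\nu$.}

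These dimensions do not depend on $k$, so each $\Pi_\ell(u,v)$ is a free abelian
group. Comparing coefficients in (\ref{hilb}) gives
$$
H_{h-1}=0,\qquad H_{h-2}=P=U_{h-2}(\Delta),\qquad H_{h-3}=\Delta P .
$$
It follows that $|\nu u|=|u|+h$ and $PN=NP'$. The latter means that
$N_{\nu u,\nu u'}=N_{u,u'}$, so $\nu$ does act on connections.

\begin{lemma}\label{top}
Let $\Gamma$ be a Dynkin diagram. There are a basis
$\omega_u\in\Pi_{h-2}(u,\nu u)$ of $\Pi_{h-2}$ indexed by vertices, a basis
$y_e\in\Pi_{h-3}(e_+,\nu e_-)$ of $\Pi_{h-3}$ indexed by arrows, and signs
$\eps_e$, such that for all arrows $e,f$
\begin{equation}\label{dual}
y_ef=\delta_{e,f}\,\omega_{e_-},\qquad (\nu f)\,y_e=\delta_{e,f}\,\eps_e\,\omega_{e_+}.
\end{equation}
\end{lemma}

\begin{proof}
Bases of this shape exist by the formulas for $H_{h-2}$ and $H_{h-3}$. If
$e\neq f$, then both products vanish, because $\Gamma$ has no multiple edges and
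$\Pi_{h-2}(u,v)=0$ for $v\ne\nu u$. Splitting off the last arrow of a path gives
an exact sequence
$$
\Pi_{h-3}(v,w)\to\bigoplus_{f_-=w}\Pi_{h-2}(v,f_+)\to\Pi_{h-1}(v,w)=0,
$$
with maps $y\mapsto(fy)_f$ and $(x_f)\mapsto\sum\bar fx_f$. For $v=e_+$ and
$w=\nu e_-$, the first map is a surjection $\Z y_e\to\Z\omega_{e_+}$. Hence
$(\nu e)y_e=\pm\omega_{e_+}$. Splitting off the first arrow gives
$y_ee=\pm\omega_{e_-}$ in the same way. Choose the sign of $y_e$ to make the
last sign positive.
\end{proof}

\noindent{\bf Remark.} Let $\Gamma$ and $\Gamma'$ be of type $A_{h-1}$ with
$h=m+n+2$, and let $N=U_m(\Delta)$. The non-zero entries of $N$ equal $1$. They
sit at $(1+i+j,\,m+1-i+j)$ for $0\le i\le m$ and $0\le j\le n$. A connection is
then a labelling of the edges of an $m\times n$ chessboard by elements of $R$.
The map $\sigma$ inverts the $2\times2$ matrices around the squares of one
colour, and inverts the remaining boundary labels.

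Suppose that $R$ is a field. For each square, let $-y$ be the product of its
vertical labels divided by the product of its horizontal labels. Inverting a
square changes a horizontal label $w$ to $w^{-1}(1+y)^{-1}$ and a vertical one
to $w^{-1}(1+y^{-1})^{-1}$. So $y$ is unchanged on the inverted squares, while
on the others
$$
y\mapsto y^{-1}\prod_{\text{above, below}}(1+\tilde y)
\prod_{\text{left, right}}(1+\tilde y^{-1})^{-1},
$$
where $\tilde y$ runs over the neighbouring squares. This is the $Y$-system of
type $A_m\times A_n$, and Theorem~\ref{main} becomes Volkov's periodicity
theorem \cite{V}. For noncommutative results in this type see \cite{GK,GR}. In
types $D$ and $E$ larger blocks occur, and we know of no reduction to the
$Y$-systems treated by Keller \cite{Ke}.

\section{The transformation $\sigma$ on paths: definition of $\Phi$}

Reversing both colourings if necessary, we start from $W^0\in\W_0$ and write
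$W^t=\sigma^tW^0$ when this is defined. The definition of $\sigma$ amounts to
the relations
\begin{align}
\sum_{e_-=u}W^{t+1}_{\bar e,\bar f'}W^t_{e,e'}&=\delta_{e',f'}&&\text{if }e'_+=f'_+,\label{R1}\\
\sum_{e'_+=v'}W^t_{e,e'}W^{t+1}_{\bar f,\bar e'}&=\delta_{e,f}&&\text{if }e_-=f_-.\label{R2}
\end{align}
After shifting $t$ and reversing the arrows, they read
\begin{align}
\sum_{e_+=v}W^t_{e,f'}W^{t-1}_{\bar e,\bar e'}&=\delta_{e',f'}&&\text{if }e'_-=f'_-,\label{R3}\\
\sum_{e'_-=u'}W^{t-1}_{\bar f,\bar e'}W^t_{e,e'}&=\delta_{e,f}&&\text{if }e_+=f_+.\label{R4}
\end{align}
We regard all entries as elements of the ring
$\mathcal E=\operatorname{End}_R(\bigoplus X_{u,u'})$.

Suppose that $W^t,\dots,W^{t+\ell-1}$ are defined. For paths
$p=e_\ell\cdots e_1$ in $\Gamma$ and $p'=e'_\ell\cdots e'_1$ in $\Gamma'$, both
starting at vertices of parity $t$, put
$$
W^t(p,p')=W^{t+\ell-1}_{e_\ell,e'_\ell}\cdots W^t_{e_1,e'_1},\qquad
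\Phi^t(p)=\sum_{p'}W^t(p,p')\otimes p'\ \in\ \mathcal E\otimes_{\Z}\Pi'_\ell .
$$
For paths $u,u'$ of length $0$, we take $W^t(u,u')$ to be the projection
$1_{u,u'}$ onto $X_{u,u'}$.

\begin{lemma}\label{hom}
The map $\Phi^t$ extends linearly to $\Pi_\ell(u,v)$ for $|u|=t$. If $p$ has
length $\ell$, then $\Phi^t(qp)=\Phi^{t+\ell}(q)\Phi^t(p)$.
\end{lemma}

\begin{proof}
The product rule holds for paths by definition. It therefore suffices to show
that $\Phi^t$ kills $r_u$, for every $t$. By (\ref{R1}),
$$
\Phi^t(r_u)=\sum_{e'_+=f'_+}\ \sum_{e_-=u}W^{t+1}_{\bar e,\bar f'}W^t_{e,e'}\otimes\bar f'e'
=\sum_{u'}1_{u,u'}\otimes r'_{u'}=0.
$$
\end{proof}

\section{The inverse of $\Phi$}

\begin{lemma}\label{inv}
Suppose that $W^{t-1},\dots,W^{t+\ell-1}$ are defined. Fix vertices $u'$ of
parity $t$ and $w$ of parity $t+\ell$. Then the map
$$
\varphi:\bigoplus_uX_{u,u'}\otimes\Pi_\ell(u,w)\to\bigoplus_{w'}X_{w,w'}\otimes\Pi'_\ell(u',w'),
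\qquad x\otimes p\mapsto\sum_{p'}W^t(p,p')x\otimes p',
$$
is an isomorphism of right $R$-modules.
\end{lemma}

\begin{proof}
The map is well defined by Lemma~\ref{hom}. Put
$$
\psi(y\otimes p')=\sum_p
W^{t-1}_{\bar e_1,\bar e'_1}W^{t}_{\bar e_2,\bar e'_2}\cdots
W^{t+\ell-2}_{\bar e_\ell,\bar e'_\ell}\,y\otimes p,
$$
where $p$ runs over the paths of length $\ell$ ending at $w$.

We first check that $\psi$ respects the relations. Suppose that
$e'_{i+1}=\bar e'_i$, and sum over all $e'_i$ with a given tail. By (\ref{R4}),
the factors number $i$ and $i+1$ sum to $\delta_{e_{i+1},\bar e_i}$. The other
factors depend on $e_i$ only through its tail. Summation over $e_i$ therefore
produces a relation of $\Pi$, and $\psi$ is well defined.

In $\psi\varphi(x\otimes p)$, sum over $e'_\ell,\dots,e'_1$ in this order. Each
step is an instance of (\ref{R4}), and the result is $x\otimes p$. In
$\varphi\psi(y\otimes p')$, sum over $e_1,\dots,e_\ell$ in this order. Each step
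is an instance of (\ref{R3}), and the result is $y\otimes p'$.
\end{proof}

\section{Proof of the periodicity}

In this section $\Gamma$ and $\Gamma'$ are Dynkin diagrams, with bases as in
Lemma~\ref{top}.

\subsection{Closed formulas in the two top degrees}

Define matrices $D^t_{u,u'}:X_{u,u'}\to X_{\nu u,\nu u'}$ and
$Y^t_{e,e'}:X_{e_+,e'_+}\to X_{\nu e_-,\nu e'_-}$ by
$$
\Phi^t(\omega_u)=\sum_{u'}D^t_{u,u'}\otimes\omega'_{u'},\qquad
\Phi^t(y_e)=\sum_{e'}Y^t_{e,e'}\otimes y'_{e'},
$$
where $|u|=|e_+|=t$. They play the roles of a determinant and its cofactors. The
next lemma gives the two cofactor expansions.

\begin{lemma}\label{cof}
Suppose that $W^t,\dots,W^{t+h-3}$ are defined. For $|u'|=|v'|=t$ we have
\begin{align}
\sum_{e'_-=u'}Y^{t+1}_{e,e'}W^t_{f,e'}&=\delta_{e,f}\,D^t_{e_-,u'}
&&\text{if }e_+=f_+,\ |e_-|=t,\label{A}\\
\sum_{e'_+=v'}\eps'_{e'}W^{t+h-3}_{\nu f,\nu e'}Y^t_{e,e'}&=\delta_{e,f}\,\eps_eD^t_{e_+,v'}
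&&\text{if }e_-=f_-,\ |e_+|=t.\label{B}
\end{align}
If $W^{t-1}$ is defined as well, then every $D^t_{u,u'}$ is invertible. So is
every matrix $(Y^t_{e,e'})_{e_-=u,\ e'_+=v'}$, with rows indexed by $e'$ and
columns by $e$.
\end{lemma}

\begin{proof}
Apply $\Phi^t$ to the two identities (\ref{dual}) and use Lemma~\ref{hom}.
Multiply out in $\Pi'$ by means of (\ref{dual}) for $\Gamma'$, and compare the
coefficients of the basis $\omega'$. This gives (\ref{A}) and (\ref{B}). The
last two claims are Lemma~\ref{inv} with $w=\nu u$, for $\ell=h-2$ and
$\ell=h-3$ respectively.
\end{proof}

\subsection{Proof of Theorem~\ref{main} and Proposition~\ref{domain}}

Suppose that $W^0,\dots,W^{h-2}$ are defined. For even $u$ and odd $v'$, formula
(\ref{B}) with $t=1$ says that
$$
F_{\nu u,\nu v'}(W^{h-2})\cdot(\eps'_{e'}Y^1_{e,e'})_{e_-=u,\ e'_+=v'}
=\diag(\eps_eD^1_{e_+,v'})_{e_-=u}.
$$
The second factor and the right-hand side are invertible by Lemma~\ref{cof}.
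Hence all forward blocks of $W^{h-2}$ are invertible, and $W^{h-1}$ is defined.
By induction, $W^t$ is defined for every $t\ge0$.

We now compute $Y^2$ in two ways. Take (\ref{A}) with $t=1$, multiply it on the
right by $W^0_{\bar f,\bar f'}$ with $f'_-=u'$, and sum over $f$. By (\ref{R3}),
$$
Y^2_{e,f'}=D^1_{e_-,f'_-}W^0_{\bar e,\bar f'}.
$$
Take (\ref{B}) with $t=2$, multiply it on the left by
$W^h_{\nu\bar f,\nu\bar f'}$ with $f'_+=v'$, and sum over $f$. By (\ref{R1}),
$$
\eps'_{f'}Y^2_{e,f'}=\eps_eW^h_{\nu\bar e,\nu\bar f'}D^2_{e_+,f'_+}.
$$
Comparing the two formulas and renaming the arrows, we obtain
\begin{equation}\label{period}
W^h_{\nu e,\nu e'}=\eps_{\bar e}\,\eps'_{\bar e'}\;
D^1_{e_+,e'_+}\,W^0_{e,e'}\,(D^2_{e_-,e'_-})^{-1}
\qquad\text{for }|e_-|=|e'_-|=0.
\end{equation}

Each edge carries exactly one arrow with even tail. Since $\Gamma$ is a tree,
there are signs $\kappa_u$ with $\eps_{\bar e}=\kappa_{e_-}\kappa_{e_+}$ for all
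these arrows. Choose $\kappa'_{u'}$ in the same way. Then (\ref{period}) reads
$\nu W^h=gW^0$, where
$$
g_{u,u'}=\kappa_u\kappa'_{u'}D^2_{u,u'}\ \text{ for even }u,\qquad
g_{u,u'}=\kappa_u\kappa'_{u'}D^1_{u,u'}\ \text{ for odd }u.
$$
The involution $\nu$ commutes with $\sigma$ and preserves $\sim$, so
Theorem~\ref{main} follows.

Finally, the backward blocks of $W^h$ are invertible, and hence so are those of
$W^0$. Thus $W^{-1}$ is defined. Repeating the argument with $W^{-1}$ in place
of $W^0$, and so on, proves Proposition~\ref{domain}. \qed

\subsection{An explicit formula for $3\times3$ matrices}

Let $e_i$, $i\in\Z/3$, be the arrows leaving the centre $o$ of $D_4$, and put
$p_i=\bar e_ie_i$. The relations give $p_i^2=0$ and $p_1+p_2+p_3=0$. In both
graphs take $\omega_o=p_2p_1$ and $\omega_i=e_ip_{i+1}\bar e_i$. Let
$s_{kl}\in\{0,\pm1\}$ be congruent to $l-k$ modulo $3$. Then
$p_lp_k=s_{kl}\omega_o$ and $e_jp_k\bar e_j=s_{jk}\omega_j$. We have
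$y_{e_i}=p_{i+1}\bar e_i$ and $y_{\bar e_i}=e_ip_{i+1}$, so $\eps_{e_i}=1$ and
$\eps_{\bar e_i}=-1$. Formula (\ref{period}) now takes the following form.

\begin{corollary}
Let $M_1,M_2,\dots$ be obtained from a $3\times3$ matrix $M\in\dom(J^2)$ by
applying $J_1,J_2,J_1,\dots$ in turn. Then $J^3(M)=-D_LMD_R^{-1}$, where $D_L$
and $D_R$ are the invertible diagonal matrices with entries
\begin{align*}
(D_L)_i&=\sum_{k,l}s_{kl}\,(M_4)_{il}(M_3)_{l,i+1}(M_2)_{i+1,k}(M_1)_{ki},\\
(D_R)_j&=\sum_{k}s_{jk}\,(M_5)_{j2}(M_4)_{2k}(M_3)_{k1}(M_2)_{1j}.
\end{align*}
\end{corollary}

\section{Proof of the converse}

In this section $N$ is full, $\W_t$ is a complex affine space, and $G$ is the
group of gauge transformations over $\C$.

\subsection{Passing through a singularity}

A complex point of an irreducible variety over $\overline\Q$ is {\it generic} if
it lies on no proper subvariety defined over $\overline\Q$. Under a dominant
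rational map over $\overline\Q$, generic points go to generic points, and every
generic point has a generic preimage. A connection $W$ over $\C[[z]]$ is a
{\it generic arc} if either $W(0)$ is generic in $\W_t$, or $W(0)$ is a generic
point of an irreducible hypersurface $f=0$ over $\overline\Q$ and $f(W)$ has a
simple zero.

For a connection $W$ and a gauge transformation $g$ over $\C((z))$, let $o(W)$
and $o(g)$ be the matrices formed by the orders at $z=0$ of $\det F_{u,v'}(W)$
and of $\det g_{u,u'}$. Their rows and columns are indexed by all vertices of
$\Gamma$ and $\Gamma'$, and the remaining entries are zero. For such a matrix
$A$, let $A_{[t]}$ be the part lying in the rows of parity $t$. If $W$ has
parity $t$, then
\begin{equation}\label{ord}
o(gW)=o(W)+\Delta\,o(g)_{[t+1]}-o(g)_{[t]}\,\Delta'.
\end{equation}

Let $W$ be a generic arc. If all forward blocks of $W(0)$ are invertible, then
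$\sigma W$ is a generic arc, since $\sigma$ is an isomorphism of open sets over
$\Q$. Otherwise we call $W$ {\it singular}. The determinants of the forward
blocks are irreducible polynomials in disjoint sets of variables. So in this
case $o(W)$ is a matrix unit, that is, it has one entry $1$ and all others $0$.

The next lemma shows that a singularity disappears after three steps, up to
gauge. For scalar matrices the underlying pattern appears in
\cite[Section 2]{BT}.

\begin{lemma}\label{conf}
Let $W$ be a singular generic arc and let $E=o(W)$. There is a gauge
transformation $g$ over $\C((z))$ such that $g\sigma^3W$ is a generic arc and
$$
o(g)=E\Delta'-\Delta E,\qquad o(\sigma W)=-\Delta E\Delta',\qquad o(g\sigma^2W)=-E.
$$
Moreover $g$, $g^{-1}$, $\sigma W$ and $g\sigma^2W$ have at most simple poles.
\end{lemma}

\begin{proof}
Let $x=(u,v')$ be the position of the singular block. We are free to rescale $z$
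and to change $W$ by a gauge transformation over $\C[[z]]$.

{\it First inversion.} Consider a vector $\xi=(\xi_{e'})_{e'_+=v'}$ in the
source of $F_x$ and a covector $\eta=(\eta_e)_{e_-=u}$ on its target. Require
that the components lying in any one space $X_{u,u'}$ be linearly independent,
and likewise for any one dual space $X_{v,v'}^*$. Since $N$ is full, such pairs
form a non-empty open set, and this set is a single $G$-orbit. Fix such a pair
whose components are coordinate vectors and covectors.

Let $Z$ be the linear space of connections with $F_x\xi=0$ and $\eta F_x=0$. The
map $G\times Z\to\{\det F_x=0\}$ is dominant, so we may assume that $W(0)$ is a
generic point of $Z$. As $\det F_x(W)$ has a simple zero, after rescaling $z$ we
have
$$
\sigma W=z^{-1}Q+V+O(z),
$$
where $B_x(Q)=\xi\eta$ and the other backward blocks of $Q$ vanish.

We claim that $V$ can be made generic. Take rational bases in which $\xi$ is the
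first vector and $\eta$ is the first covector. Then $F_x(W(0))=\diag(0,K)$, and
the lower right corner of $B_x(V)$ is $K^{-1}$. The other backward blocks of $V$
are the inverses of the other forward blocks of $W(0)$. All these entries of $V$
are algebraically independent. A gauge transformation $1+z\gamma$ adds
$(\gamma\xi)\eta-\xi(\eta\gamma)$ to $B_x(V)$ and does not change the other
blocks. By the linear independence above, $\gamma\xi$ and $\eta\gamma$ can be
prescribed arbitrarily. The same is therefore true of the first row and column
of $B_x(V)$, which proves the claim.

{\it Second inversion.} Let $\xi^*_{e'}$ and $\eta^*_e$ be the coordinate
covectors and vectors dual to $\xi_{e'}$ and $\eta_e$. Let $g$ multiply each
$\xi_{e'}$ by $z$, multiply each $\eta_e^*$ by $z^{-1}$, and fix the other
coordinate vectors. Then $o(g)=E\Delta'-\Delta E$.

Consider the forward block of $\sigma W$ at $y=(v,u')$. It maps
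$\bigoplus_{e'_-=u'}X_{v,e'_+}$ to $\bigoplus_{e_+=v}X_{e_-,u'}$. There are
$m=\Delta_{u,v}\Delta'_{u',v'}$ pairs of arrows $e:u\to v$ and $e':u'\to v'$,
possibly none. For each pair, $F_y(Q)$ sends $\eta^*_e$ in the summand $e'$ to
$\xi_{e'}$ in the summand $e$. It kills all other coordinate vectors. These $m$
vectors of the source and $m$ vectors of the target are exactly those rescaled
by $g$. Listing them first, we get
$$
F_y(\sigma W)=\begin{pmatrix}z^{-1}I_m+a&b\\c&d\end{pmatrix}+O(z),\qquad
F_y(g\sigma W)=\begin{pmatrix}z&0\\0&1\end{pmatrix}F_y(\sigma W)\begin{pmatrix}z&0\\0&1\end{pmatrix},
$$
where $a,b,c,d$ make up $F_y(V)$. Since $d$ is invertible,
$o(\sigma W)=-\Delta E\Delta'$. The Schur complement formula gives
$$
B_y(g\sigma^2W)=z^{-1}\begin{pmatrix}I_m&0\\0&0\end{pmatrix}
+\begin{pmatrix}bd^{-1}c-a&-bd^{-1}\\-d^{-1}c&d^{-1}\end{pmatrix}+O(z).
$$
The constant term depends birationally on $(a,b,c,d)$. Hence
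$$
g\sigma^2W=z^{-1}Q^*+V^*+O(z)
$$
with $V^*$ generic. Here $Q^*_{e,e'}=\eta_e^*\xi^*_{e'}$ if $e_-=u$ and
$e'_+=v'$, and the other entries of $Q^*$ vanish. Thus the only non-zero forward
block of $Q^*$ is $F_x(Q^*)=\eta^*\xi^*$, which has rank one.

{\it Third inversion.} Take rational bases in which $\eta^*$ is the first vector
and $\xi^*$ is the first covector, and let $K^*$ be the lower right corner of
$F_x(V^*)$. Then $\det F_x(g\sigma^2W)$ has a simple pole, and the inverse of
this block is $\diag(0,(K^*)^{-1})+O(z)$. The other forward blocks are regular
and invertible at $z=0$. So $o(g\sigma^2W)=-E$, the connection $g\sigma^3W$ is
regular, and $\det B_x(g\sigma^3W)$ has a simple zero.

The value of $g\sigma^3W$ at $z=0$ is a generic point of
$Z^*=\{B_x\eta^*=0,\ \xi^*B_x=0\}$. As before, $G\times Z^*\to\{\det B_x=0\}$ is
dominant. Multiplying $g$ on the left by a sufficiently general element of $G$
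makes $g\sigma^3W$ a generic arc, and preserves the other assertions.
\end{proof}

\subsection{Counting singularities on a line}

Let $W^0=A_0+sA_1$, where the coordinates of $A_0,A_1\in\W_0$ are algebraically
independent over $\Q$. Then all $W^t$ are defined over $\C(s)$. This line misses
every subvariety over $\overline\Q$ of codimension at least two, and it is
transversal to every hypersurface over $\overline\Q$. So the expansion of $W^0$
at any $\zeta\in\C$ is a generic arc, and we put $g^0_\zeta=1$. At
$\zeta=\infty$, let $g^0_\infty$ be multiplication by $z=1/s$ on the odd spaces
$X_{v,v'}$ and the identity on the even ones. Then $g^0_\infty W^0=A_1+zA_0$ is
a generic arc too.

For each $\zeta$ we define $g^t_\zeta$ inductively. Suppose that
$g^t_\zeta W^t$ is a generic arc. If it is not singular, put
$g_\zeta^{t+1}=g_\zeta^t$ and continue from time $t+1$. Otherwise say that
$\zeta$ is {\it singular at time} $t$. In this case take $g$ from
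Lemma~\ref{conf}, put
$$
g_\zeta^{t+1}=g_\zeta^t,\qquad g_\zeta^{t+2}=g_\zeta^{t+3}=gg_\zeta^t,
$$
and continue from time $t+3$.

The point $\infty$ is never singular, since $A_1$ is generic. If $\zeta$ is
singular for the first time at time $t$, then $g^t_\zeta=1$, so
\begin{equation}\label{first}
W^0(\zeta)\in\dom(\sigma^t)\setminus\dom(\sigma^{t+1})
\quad\text{and $W^{t+1}$ has a pole at $\zeta$.}
\end{equation}
In particular the number $c_t$ of points singular at time $t$ is finite.

\begin{lemma}\label{count}
The number $c_t$ lies between two positive constant multiples of
$U_t(\beta)U_{t+1}(\beta)$.
\end{lemma}

\begin{proof}
Let $C^t$ be the sum of the matrix units $o(g^t_\zeta W^t)$ over the points
singular at time $t$, with $C^{-1}=C^{-2}=0$. Let $L^t=\sum_\zeta o(g_\zeta^t)$.
Lemma~\ref{conf} gives
$$
L^{t+1}=L^t+C^{t-1}\Delta'-\Delta C^{t-1}.
$$
The orders of a rational function on the projective line sum to zero. Summing
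(\ref{ord}) over all $\zeta$ and using Lemma~\ref{conf} again, we get
$$
\Delta L^t_{[t+1]}-L^t_{[t]}\Delta'=C^t-\Delta C^{t-1}\Delta'-C^{t-2}.
$$
Put $a_t=\phi^TC^t\phi'$ and $b_t=\phi^T(L^t_{[t+1]}-L^t_{[t]})\phi'$. Since
$C^t=C^t_{[t]}$, the two equations yield
$$
b_{t+1}+b_t=-2\beta a_{t-1},\qquad \beta b_t=a_t-\beta^2a_{t-1}-a_{t-2}\qquad(t\geq0).
$$
Eliminating $b_t$ gives
$$
a_{t+1}=(\beta^2-1)(a_t-a_{t-1})+a_{t-2},\qquad a_{-2}=a_{-1}=0,\qquad a_0=\beta b_0,
$$
where $b_0=\phi^TN_{[1]}\phi'>0$. With $\beta=\rho+\rho^{-1}$, the
characteristic roots are $1$ and $\rho^{\pm2}$. The sequence
$U_t(\beta)U_{t+1}(\beta)$ satisfies this recurrence and takes the values
$0,0,\beta$ at $t=-2,-1,0$. Hence $a_t=b_0U_t(\beta)U_{t+1}(\beta)$. Finally,
$c_t$ is the sum of the entries of the non-negative matrix $C^t$, and
$\phi,\phi'$ are positive.
\end{proof}

\subsection{Proof of Theorem~\ref{converse}}

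By Lemma~\ref{count}, $c_t$ has the order of growth $t^2$ if $\beta=2$, and
$\rho^{2t}$ if $\beta>2$.

(a) Since $c_t$ is unbounded, infinitely many points of the line are singular at
some time. Each $c_t$ is finite, so (\ref{first}) shows that the domains do not
stabilise. The set $\{W\in\dom(J^k):J^kW\sim W\}$ is constructible and defined
over $\Q$, and all forward iterates of $\sigma$ are defined on it. If it were
dense, it would contain all but finitely many points of the line. This
contradicts (\ref{first}).

(b) Let $d_t$ be the sum over all $\zeta$ of the order of the pole of $W^t$ at
$\zeta$. Since the line is generic, $d_t=\deg\sigma^t$. Suppose that a finite
point $\zeta$ has been singular $r$ times before time $t$. If $r=0$, then $W^t$
is regular at $\zeta$. If $r\geq1$, then by Lemma~\ref{conf} the poles of
$(g^t_\zeta)^{\pm1}$ have order at most $r$, and $g_\zeta^tW^t$ has at most a
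simple pole. So the pole of $W^t$ has order at most $2r+1\leq3r$. At $\infty$ it
has order at most $1$. Together with (\ref{first}), this gives
$$
d_t\leq1+3(c_0+\dots+c_{t-1}),\qquad c_t\leq d_1+\dots+d_{t+1}.
$$
The first inequality proves both upper bounds.

Let $\beta>2$, and suppose that $\deg J^k<\rho^{4k}$ for some $k$. Degrees are
submultiplicative, so $d_t=O(\theta^t)$ for some $\theta$ with
$1<\theta<\rho^2$. This contradicts the second inequality. \qed

\section{Face models and vertex models}\label{face}

The intertwiner of a face model is usually not full. The following argument
covers this case and shows that the periods in Theorem~\ref{main} cannot be
shortened for $D_{2r}$, $E_7$ and $E_8$.

\begin{proposition}
Consider the face model over $\C$ of a graph $\Gamma$ with at least three
vertices. If $k\ge1$ and $J^kW\sim W$ on a Zariski dense set, then $\Gamma$ is a
Dynkin diagram and $h$ divides $2k$. In particular, the order of $J$ modulo
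gauge is exactly $2r-1$ for $D_{2r}$, exactly $9$ for $E_7$ and exactly $15$ for
$E_8$.
\end{proposition}

\begin{proof}
Write $W(a,b;a',b')$ for the entry at the arrows $a\to b$ and $a'\to b'$.
Consider the Temperley--Lieb weights
$$
W_x(a,b;a',b')=x\,\delta_{b,a'}+\delta_{a,b'}\,\phi_b/\phi_a .
$$
The block $F_{a,b'}(W_x)$ is $xI$ if $a\neq b'$. If $a=b'$, it is $xI+T$, where
$T_{b,a'}=\phi_b/\phi_a$ and $T^2=\beta T$. Its inverse is $x^{-1}(I+\mu(x)T)$
with $\mu(x)=-1/(x+\beta)$. Multiplying $(\sigma W_x)(b,a;b',a')$ by
$x\phi_a/\phi_{a'}$ is a gauge transformation, and it shows that
$\sigma W_x\sim W_{\mu(x)}$.

Since $\sigma$ conjugates $J$ on $\W_0$ to $J$ on $\W_1$, we may assume that
some even vertex $a$ has two neighbours. For $F=F_{a,a}(W)$, the function
$\chi(W)=F_{11}F_{22}/(F_{12}F_{21})$ is gauge invariant, and $\chi(W_x)$ is a
quadratic polynomial in $x$. The hypothesis gives $\chi\circ J^k=\chi$. So the
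M\"obius map $\mu^{2k}$ preserves this polynomial, and therefore fixes $\infty$.

A power of $\mu$ other than the identity has the same fixed points as $\mu$, and
$\mu(\infty)=0$. Hence $\mu^{2k}=\mathrm{id}$. The matrix of $\mu$ has
determinant $1$ and trace $\beta$. So $\mu$ has infinite order if $\beta\geq2$,
and order $h$ if $\beta=2\cos(\pi/h)$. The last claim now follows from
Theorem~\ref{main}.
\end{proof}

We end with two special cases of Theorem~\ref{converse}. The dynamical degree of
a map $f$ is $\lim(\deg f^k)^{1/k}$.

\begin{corollary}
{\rm(a)} Let $n\geq4$ and $d\geq1$. On $n\times n$ matrices with entries in
$M_d(\C)$, the dynamical degree of $J_2\circ J_1$ is the largest root of
$\lambda^2-(n^2-4n+2)\lambda+1$.

{\rm(b)} Let $d\geq q\geq2$. On $\operatorname{End}(\C^q\otimes\C^d)$, consider
the matrix inverse followed by transposition in the first factor. Its dynamical
degree is the largest root of $\lambda^2-(q^2-2)\lambda+1$.
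\end{corollary}

\begin{proof}
For (a), take the stars with $n$ rays and $N=d\Delta$. Then $\beta^2=n$, and the
root is $\rho^4$. For (b), let $\Gamma=\Gamma'$ consist of two vertices joined
by $q$ edges, and take $N=dI$. The forward and backward blocks differ by the
partial transposition, so the map in question is $\sigma$. Here $\beta=q$, and
the root is $\rho^2$.
\end{proof}

The map in (b) generates the inversion symmetry of vertex models. The case $q=2$
is discussed in \cite{BM}.

\begin{thebibliography}{99}
\bibitem{BT} E.~Bedford and T.~T.~Truong, Degree complexity of birational maps
related to matrix inversion, Comm. Math. Phys. 298 (2010), 357--368.
\bibitem{BMV} M.~P.~Bellon, J.-M.~Maillard and C.-M.~Viallet, Integrable Coxeter
groups, Phys. Lett. A 159 (1991), 221--232.
\bibitem{BV} M.~P.~Bellon and C.-M.~Viallet, Algebraic entropy, Comm. Math.
Phys. 204 (1999), 425--437.
\bibitem{BM} S.~Boukraa and J.-M.~Maillard, Let's Baxterise,
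arXiv:hep-th/0003212.
\bibitem{BBK} S.~Brenner, M.~C.~R.~Butler and A.~D.~King, Periodic algebras
which are almost Koszul, Algebr. Represent. Theory 5 (2002), 331--368.
\bibitem{CWZ} K.~Chan, C.~Walton and J.~J.~Zhang, Hopf actions and Nakayama
automorphisms, J. Algebra 409 (2014), 26--53.
\bibitem{GK} A.~Goncharov and M.~Kontsevich, Spectral description of
non-commutative local systems on surfaces and non-commutative cluster varieties,
arXiv:2108.04168.
\bibitem{GHJ} F.~Goodman, P.~de la Harpe and V.~Jones, Coxeter graphs and towers
of algebras, Springer, 1989.
\bibitem{GR} D.~Grinberg and T.~Roby, Birational rowmotion on a rectangle over a
noncommutative ring, Comb. Theory 3 (2023).
\bibitem{H} R.~G.~Halburd, Elementary exact calculations of degree growth and
entropy for discrete equations, Proc. R. Soc. A 473 (2017), 20160831.
\bibitem{IS} N.~Iyudu and S.~Shkarin, The proof of the Kontsevich periodicity
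conjecture on noncommutative birational transformations, Duke Math. J. 164
(2015), 2539--2575; arXiv:1305.1965.
\bibitem{Ke} B.~Keller, The periodicity conjecture for pairs of Dynkin diagrams,
Ann. of Math. 177 (2013), 111--170.
\bibitem{K} M.~Kontsevich, Noncommutative identities, arXiv:1109.2469.
\bibitem{MOV} A.~Malkin, V.~Ostrik and M.~Vybornov, Quiver varieties and
Lusztig's algebra, Adv. Math. 203 (2006), 514--536.
\bibitem{M} Yu.~I.~Manin, Quantum groups and non-commutative geometry, CRM,
Montr\'eal, 1988.
\bibitem{O} A.~Ocneanu, Quantized groups, string algebras and Galois theory for
algebras, in: Operator algebras and applications, Vol.~2, Cambridge Univ. Press,
1988, 119--172.
\bibitem{P} V.~Pasquier, Two-dimensional critical systems labelled by Dynkin
diagrams, Nuclear Phys. B 285 (1987), 162--172.
\bibitem{V} A.~Yu.~Volkov, On the periodicity conjecture for $Y$-systems, Comm.
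Math. Phys. 276 (2007), 509--517.
\end{thebibliography}
\end{document}
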